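\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\tp}{\widetilde\pi}
\DeclareMathOperator*{\einf}{ess\,inf}

\title[Sobolev embeddings with arbitrary measures]{A reduction principle for Sobolev embeddings\\ with arbitrary measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\bf Abstract}
\smallskip\noindent
To every finite Borel measure $\mu$ on the closure of a bounded Lipschitz domain in $\R^n$ we attach one monotone function on $(0,1)$. A Sobolev embedding of any order, between any rearrangement-invariant norms, with the target taken with respect to $\mu$, is shown to be equivalent to a one-dimensional inequality for a Hardy-type operator built on that function. Nothing is assumed about the decay of $\mu$ on balls. The optimal target space is identified for each individual measure, and Maz'ya's isocapacitary criterion is extended to all orders and all rearrangement-invariant norms. As an application, we determine the critical Lorentz--Sobolev embeddings for self-similar measures below the Frostman threshold. They follow a new law, which originates in the central limit theorem.

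\medskip
\centerline{\bf R\'esum\'e}
\smallskip\noindent
Nous ramenons toute in\'egalit\'e de trace de Sobolev, pour une mesure finie et des normes invariantes par r\'earrangement quelconques, \`a une in\'egalit\'e \'equivalente en dimension un. Nous en d\'eduisons l'espace cible optimal, ainsi que les injections critiques de Lorentz--Sobolev pour les mesures auto-similaires.

\medskip\noindent
{\small {\it Mathematics Subject Classification:} 46E35, 46E30, 28A80.\\
{\it Keywords:} Sobolev trace inequalities, rearrangement-invariant spaces, reduction principles, capacitary inequalities, self-similar measures.}

\section{Introduction}

This paper gives a necessary and sufficient one-dimensional condition for the trace inequality
\begin{equation}\label{sob}
\|u\|_{Y(\Ob,\mu)}\le C\|u\|_{W^mX(\Omega)},
\end{equation}
where $\Omega$ is a bounded Lipschitz domain in $\R^n$, and the finite measure $\mu$ and the rearrangement-invariant spaces $X$ and $Y$ are arbitrary. Two lines of research lead to this problem. The first admits general norms and restricts the measure. The second admits general measures and restricts the norms. We recall both before describing our results.

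\medskip\noindent
{\bf General norms and Frostman measures}.
When $\mu$ is Lebesgue measure, \eqref{sob} is equivalent to a Hardy inequality on $(0,1)$; see \cite{EKP,KP,CPS15}. Traces on subspaces are treated in \cite{CP}. Cianchi, Pick and Slav\'{\i}kov\'a \cite{CPS} considered all measures such that
\begin{equation}\label{frost}
\mu(B_\rho(x))\le C\rho^d\quad\text{for $x\in\R^n$ and $\rho>0$.}
\end{equation}
They proved that, if $d\ge n-m$, then \eqref{sob} follows from
\begin{equation}\label{hardy}
\bigg\|\int_{t^{n/d}}^1f(s)\,s^{-1+\frac mn}\,ds\bigg\|_{Y(0,1)}\le C\|f\|_{X(0,1)},
\end{equation}
and that the converse holds if \eqref{frost} is sharp at some point. For $d<n-m$ they found sufficient conditions, which force $X\subset L^{\frac{n-d}m,1}$ and rest on a theorem of Korobkov and Kristensen \cite{KK}. Related developments are in \cite{CPS2,MPS}. They also exhibited two measures with the same $d$ and different optimal targets. Hence no criterion can depend on $d$ alone, and the question remains of what should replace the power $t^{n/d}$ for a given measure.

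\medskip\noindent
{\bf General measures and Lebesgue norms}.
For $X=L^p$ and $Y=L^r$, the admissible measures are known. If $r>p>1$, or $r\ge p=1$, they are described by \eqref{frost}, by theorems of Adams and Maz'ya \cite{AH,Ma}. If $r=p$, they are described by Maz'ya's isocapacitary condition. For higher orders this rests on the capacitary strong type inequality of Maz'ya, Adams, Dahlberg and Hansson \cite[Chapter~7]{AH}. Equivalent conditions were found in \cite{KS,MV}. The case $r<p$ is settled in \cite{MN,COV}. First-order inequalities for some pairs of Lorentz norms are characterized in \cite{CM}, and recent endpoint inequalities for general measures appear in \cite{BMOPR,HYY}. To our knowledge, no characterization has been available for general $\mu$ and general $X$ and $Y$ at the same time.

\medskip\noindent
{\bf New results}.
We order the points of a cube containing $\Ob$ by interlacing the binary digits of their coordinates, and call $\psi_\mu$ the quantile function of $\mu$ for this order. It is a non-decreasing function on $(0,1)$, independent of $m$, $X$ and $Y$. Our main result, Theorem~\ref{T:main}, states that \eqref{sob} holds if and only if
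\begin{equation}\label{oned}
\bigg\|\int_{\psi_\mu(t)}^1\Big(\einf_{(\psi_\mu(t),s)}f\Big)\,\big(s-\psi_\mu(t)\big)^{-1+\frac mn}\,ds\bigg\|_{Y(0,1)}\le C\|f\|_{X(0,1)}
\end{equation}
for every nonnegative $f$. Thus $\psi_\mu$ takes over the role of $t^{n/d}$ in \eqref{hardy}. The infimum is needed only for norms close to that of $L^1$. If the upper Boyd index of $X$ is less than $1$, it can be replaced by $f(s)$, and the operator becomes linear. The optimal target for each $\mu$ and each $X$ is given in Theorem~\ref{T:opt}.

A second reduction principle, Theorem~\ref{T:cap}, involves decreasing rearrangements only, and extends the isocapacitary criterion to all orders and all norms. It follows from a substitute for truncation in higher-order Sobolev spaces, Theorem~\ref{T:trunc}, which holds for all Young functions at once.

The principle also yields explicit results. Theorem~\ref{T:p1} describes all measures for which $W^mL^{p,1}\to L^r(\mu)$, and so carries the Korobkov--Kristensen embedding over to the range $r<p$. Theorem~\ref{T:ss} concerns self-similar measures and exponents $p<\frac{n-d}m$, where \eqref{frost} gives no information. At the critical exponent $r$, which is smaller than $p$, we find that
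\[
W^mL^{p,q}(\Omega)\to L^{r,s}(\Ob,\mu)\quad\text{if and only if}\quad q\le p\ \text{ and }\ s\ge\max\{q,r\}.
\]
In the classical subcritical embeddings the condition is just $s\ge q$. Both new restrictions come from the Gaussian fluctuations of $\log\mu(B_\rho(x))$.

The scope of the main theorem should be made clear. It is a reduction, not a closed formula. Unlike \eqref{hardy}, inequality \eqref{oned} must be tested on functions that need not be monotone, and deciding it for a specific measure can still require work.

Several ingredients have earlier sources. The first-order case of Lemma~\ref{L:MZ} is the weighted form of the Meyers--Ziemer inequality \cite{MZ}; see \cite{FPW,BMOPR}. For Lebesgue norms, the role of the fractional maximal function goes back to \cite{MW}. Majorants made of positive bumps were used by Netrusov \cite{Ne}, and capacities are transferred between trees and Ahlfors regular spaces in \cite{ARSW}. Infima in place of averages appear in \cite{CN}. The key estimate in the proof of Theorem~\ref{T:trunc} is a variant of Hedberg's inequality \cite[Section~3.1]{AH}, and the proof of Theorem~\ref{T:ss} uses Cram\'er's exponential change of measure.

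\section{Background}

Throughout, $1\le m<n$ are integers. (If $m\ge n$, then $W^{m,1}(\Omega)\to C(\Ob)$ and \eqref{sob} always holds.) We normalize $\mu$ and $\Omega$ so that $\mu(\Ob)=1$ and $\Ob\subset(0,1)^n$, and we set $Q_0=[0,1)^n$. The letters $c,C$ and the relation $\approx$ involve positive constants that depend only on $n$, $m$ and $\Omega$, unless otherwise stated.

We refer to \cite{BS} for rearrangement-invariant function norms $\|\cdot\|_{X(0,1)}$ and their associate norms $\|\cdot\|_{X'(0,1)}$. The decreasing rearrangement of $\phi$ with respect to $\mu$ is denoted by $\phi^*_\mu$, and $\|\phi\|_{Y(\Ob,\mu)}=\|\phi^*_\mu\|_{Y(0,1)}$. Atoms of $\mu$ are allowed. For $f$ defined on $Q_0$ or on $(0,1)$, we write $\|f\|_X=\|f^*\|_{X(0,1)}$, where $f^*$ refers to Lebesgue measure. Functions on $\Omega$ are continued by $0$.

Let $f$ and $g$ be nonnegative, possibly on different measure spaces. We write $f\prec g$ if $\int_0^tf^*\le\int_0^tg^*$ for all $t>0$. This is equivalent to
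\[
\int(f-\lambda)_+\le\int(g-\lambda)_+\quad\text{for all $\lambda\ge0$},
\]
and also to $\int A(f)\le\int A(g)$ for all Young functions $A$. It implies that $\|f^*\|_{X(0,1)}\le\|g^*\|_{X(0,1)}$. Since $K(g-\lambda)_+\le(Kg-\lambda)_+$ for $K\ge1$,
\begin{equation}\label{K}
\int(f-\lambda)_+\le K\int(g-\lambda)_+\ \text{ for all $\lambda\ge0$}\quad\text{implies}\quad f\prec Kg .
\end{equation}
In particular, $f\prec Kg$ if $|\{f>\lambda\}|\le K|\{g>\lambda\}|$ for all $\lambda>0$.

Let $D^mu$ be the vector of all derivatives of $u$ of order at most $m$, and let $\nabla^mu$ be the vector of those of order $m$. We set $\|u\|_{W^mX(\Omega)}=\||D^mu|\|_X$. Functions in $W^{m,\infty}(\Omega)$ are identified with their continuous representatives on $\Ob$. As in \cite{CPS}, the embedding
\begin{equation}\label{emb}
W^mX(\Omega)\to Y(\Ob,\mu)
\end{equation}
means that there is a bounded linear operator between these spaces which is the identity on $W^mX(\Omega)\cap C(\Ob)$.

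Let $\mathcal E$ be Stein's extension operator \cite[Chapter~VI]{St}, multiplied by a cut-off function which equals $1$ near $\Ob$ and is supported in $(0,1)^n$. It is bounded on $W^{m,1}$ and on $W^{m,\infty}$. Its defining formula shows that $\mathcal Eu$ is continuous if $u\in C(\Ob)$. The $K$-functional of the pair $(W^{m,1}(\Omega),W^{m,\infty}(\Omega))$ is equivalent to $\int_0^t|D^mu|^*$ by \cite{DS}. Hence
\begin{equation}\label{ext}
|D^m\mathcal Eu|\prec C|D^mu|\quad\text{for $u\in W^{m,1}(\Omega)$.}
\end{equation}

Let $\mathcal D$ be the family of half-open dyadic subcubes of $Q_0$. The side of $Q$ is $\ell(Q)$, and $kQ$ is the concentric half-open cube of side $k\ell(Q)$. A \emph{step function} is a nonnegative real function on $Q_0$ that is constant on the cubes of some generation. For measurable $f\ge0$ we define
\begin{equation}\label{T}
Tf(x)=\sum_{x\in Q\in\mathcal D}\ell(Q)^m\,\einf_Qf\quad\text{for $x\in Q_0$.}
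\end{equation}
The operator $T$ is monotone and positively homogeneous. If $Q_i$ are the maximal dyadic cubes contained in a set $E$ up to null sets, then
\begin{equation}\label{layer}
\sum_i\ell(Q_i)^m\chi_{Q_i}\le T\chi_E\le2\sum_i\ell(Q_i)^m\chi_{Q_i}.\qquad\text{Moreover,}\quad Tf=\int_0^\infty T\chi_{\{f>\lambda\}}\,d\lambda .
\end{equation}
Let $f_N$ equal $\min\{N,\einf_Qf\}$ on each cube $Q$ of side $2^{-N}$. Then $f_N\le f$ a.e.\ and $Tf_N\uparrow Tf$. Consequently, norm inequalities for $T$ need only be checked on step functions.

For $0<\beta<n$ and a Borel measure $\nu$, set $M_\beta\nu(x)=\sup_{\rho>0}\rho^{\beta-n}\nu(B_\rho(x))$. If $\nu$ is concentrated on $Q_0$, then, with constants depending on $n$,
\begin{equation}\label{Md}
M_\beta\nu(x)\approx\sup_{x\in Q\in\mathcal D}\ell(Q)^{\beta-n}\nu(3Q)\quad\text{for $x\in Q_0$.}
\end{equation}

Finally, we define $\psi_\mu$. Put $J(Q_0)=[0,\frac12)$. Given $J(Q)$, split it into $2^n$ equal half-open intervals, and assign them from left to right to the children of $Q$, listed in lexicographic order. Thus $|J(Q)|=|Q|/2$. For $x\in Q_0$ there is exactly one point $\zeta(x)$ that belongs to $J(Q)$ for every $Q\ni x$. (The limit point cannot be the right endpoint of some $J(Q)$, since the upper vertex of $Q$ does not belong to $Q$.) We set
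\begin{equation}\label{psi}
\psi_\mu(t)=\inf\{z:\ \mu(\{\zeta\le z\})\ge t\}\quad\text{for $t\in(0,1)$.}
\end{equation}
This function is non-decreasing and takes values in $[0,\frac12)$. It maps Lebesgue measure to the image of $\mu$ under $\zeta$. Therefore
\begin{equation}\label{equi}
(G\circ\psi_\mu)^*=(G\circ\zeta)^*_\mu\quad\text{for every Borel function $G$.}
\end{equation}

\section{Majorants and truncations}

The two theorems of this section do not involve $\mu$. The first says that, as far as size is concerned, Sobolev functions and the functions $Tf$ are interchangeable.

\begin{theorem}{\rm\bf[Dyadic majorants]}\label{T:maj}\\
{\rm(i)} For every $u\in W^{m,\infty}(\Omega)$ there is a step function $f$ such that $|u|\le Tf$ on $\Ob$ and $f\prec C|D^mu|$.\\
{\rm(ii)} For every step function $f$ there is $v\in W^{m,\infty}(\Omega)$ such that $v\ge Tf$ on $\Ob$ and $|D^mv|\prec Cf$.
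\end{theorem}

The second replaces truncation, which is not available when $m>1$. For $A(t)=t^p$ it is the classical capacitary strong type inequality.

\begin{theorem}{\rm\bf[Truncation in arbitrary order]}\label{T:trunc}
For every $u\in W^{m,\infty}(\Omega)$ there are functions $u_k\in W^{m,\infty}(\Omega)$, $k\in\Z$, such that $u_k\ge2^k$ on $\{x\in\Ob:|u(x)|>2^k\}$, and
\[
\sum_{k\in\Z}\int_\Omega A(|D^mu_k|)\,dx\le\int_\Omega A(C|D^mu|)\,dx\quad\text{for every Young function $A$.}
\]
\end{theorem}

We need two lemmas.

\begin{lemma}\label{L:MZ}
If $u\in W^{m,\infty}(\R^n)$ has compact support and $\nu$ is a finite Borel measure, then
\[
\int|u|\,d\nu\le C\int_{\R^n}|\nabla^mu|\,M_m\nu\,dx .
\]
\end{lemma}

\begin{proof}
Since $M_m\nu$ is locally integrable, we may assume, by mollification, that $u$ is smooth.

Let $m=1$. In this case we only use that $\nu$ is locally finite. For a.e.\ $t>0$ the set $U=\{|u|>t\}$ is bounded and has smooth boundary. Every $x\in U$ is the center of a ball that has exactly half of its volume in $U$. By Vitali's lemma, there are disjoint balls $B_i$ of this kind, with radii $\rho_i$, such that the balls $5B_i$ cover $U$. The relative isoperimetric inequality gives $\rho_i^{n-1}\le C\mathcal H^{n-1}(\partial U\cap B_i)$. Hence
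\[
\nu(U)\le\sum_i\nu(5B_i)\le C\sum_i\rho_i^{n-1}\inf_{B_i}M_1\nu\le C\int_{\partial U}M_1\nu\,d\mathcal H^{n-1}.
\]
An integration in $t$ and the coarea formula complete this case.

The general case follows by applying the first one to the components of $\nabla^ku$ and to the measure $M_k\nu\,dx$, for $k=1,\dots,m-1$, once we know that $M_1(M_k\nu\,dx)\le CM_{k+1}\nu$. Let $y\in B_\rho(x)$. On separating the radii smaller and larger than $\rho$, we get
\[
M_k\nu(y)\le\int_{B_{2\rho}(x)}|y-z|^{k-n}\,d\nu(z)+C\rho^{-1}M_{k+1}\nu(x).
\]
Thus $\int_{B_\rho(x)}M_k\nu\le C\rho^k\nu(B_{2\rho}(x))+C\rho^{n-1}M_{k+1}\nu(x)\le C\rho^{n-1}M_{k+1}\nu(x)$, as required.
\end{proof}

Given a nonnegative $g\in L^1(Q_0)$, let $\mathcal A(g)$ be the convex set of all finitely supported nonnegative families $a=(a_Q)_{Q\in\mathcal D}$ such that
\[
\sum_Q(a_Q-\lambda)_+|Q|\le\int_{Q_0}(g-\lambda)_+\,dx\quad\text{for all $\lambda\ge0$.}
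\]
Fix continuous functions $\phi_Q$ with $\chi_{3Q}\le\phi_Q\le\chi_{5Q}$, and put $Sa=\sum_Qa_Q\ell(Q)^m\phi_Q$.

\begin{lemma}\label{L:dual}
Let $g$ be as above, and let $\nu$ be a finite Borel measure on $\Ob$.\\
{\rm(i)} For every $a\in\mathcal A(g)$ there is a step function $f\prec5^ng$ such that $Sa\le5^nTf$ on $Q_0$.\\
{\rm(ii)} One has $\int_{Q_0}g\,M_m\nu\,dx\le C\sup_{a\in\mathcal A(g)}\int Sa\,d\nu$.\\
{\rm(iii)} For every rearrangement-invariant norm, $\sup_{\|f\|_X\le1}\int Tf\,d\nu\approx\|\chi_{Q_0}M_m\nu\|_{X'}$.
\end{lemma}

\begin{proof}
(i) Let $f=\max_Qa_Q\chi_{5Q\cap Q_0}$. Then $\int(f-\lambda)_+\le5^n\sum_Q(a_Q-\lambda)_+|Q|$, and \eqref{K} gives $f\prec5^ng$. Let $x\in P\in\mathcal D$. At most $5^n$ cubes $Q$ with $\ell(Q)=\ell(P)$ satisfy $x\in5Q$. For each of them $P\subset5Q$, whence $a_Q\le\inf_Pf$. A summation over the generations yields $Sa(x)\le5^nTf(x)$.

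(ii) Let $\mathcal M_N$ be the supremum in \eqref{Md}, with $\beta=m$, restricted to the cubes with $\ell(Q)\ge2^{-N}$. Partition $Q_0$ into sets $E_Q\subset Q$ such that this supremum is attained at $Q$ on $E_Q$. Put $a_Q=|Q|^{-1}\int_{E_Q}g$. By Jensen's inequality, $(a_Q-\lambda)_+|Q|\le\int_{E_Q}(g-\lambda)_+$, and so $a\in\mathcal A(g)$. Moreover,
\[
\int_{Q_0}g\,\mathcal M_N\,dx=\sum_Qa_Q\ell(Q)^m\nu(3Q)\le\int Sa\,d\nu .
\]
Now let $N\to\infty$.

(iii) Parts (i) and (ii) bound the norm by the supremum. Conversely, $\ell(Q)^m\nu(Q)\le C\int_QM_m\nu$ for every $Q\in\mathcal D$. By \eqref{layer}, this gives $\int Tf\,d\nu\le C\int_{Q_0}fM_m\nu$, and H\"older's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:maj}]
(i) Let $g=|\nabla^m\mathcal Eu|$ and $\varepsilon=\int g$. We may assume that $\varepsilon>0$, since otherwise $u=0$. By Lemma~\ref{L:MZ} and Lemma~\ref{L:dual}(ii), there is a constant $C_0$ such that
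\begin{equation}\label{dualineq}
\int|u|\,d\nu\le C_0\sup_{a\in\mathcal A(g)}\int Sa\,d\nu
\end{equation}
for every finite Borel measure $\nu$ on $\Ob$.

We claim that some function in the convex set $\{C_0Sa+\varepsilon-|u|:a\in\mathcal A(g)\}$ is strictly positive on $\Ob$. If not, the Hahn--Banach theorem separates this set from the open cone of strictly positive functions in $C(\Ob)$. We then get a nonzero positive measure $\nu$ such that $\int(C_0Sa+\varepsilon-|u|)\,d\nu\le0$ for all $a\in\mathcal A(g)$. This contradicts \eqref{dualineq}.

By the claim and Lemma~\ref{L:dual}(i), $|u|\le Tf_0+\varepsilon\le T(f_0+\varepsilon)$ on $\Ob$ for a step function $f_0\prec Cg$. The constant function $\varepsilon$ on $Q_0$ satisfies $\varepsilon\prec g$. By \eqref{ext}, the function $f=f_0+\varepsilon$ has the required properties.

(ii) Let $\lambda_1<\dots<\lambda_L$ be the positive values of $f$, and let $\lambda_0=0$. Put $E_i=\{f\ge\lambda_i\}$. Let $U_i$ be the union of the interiors of the cubes $3Q$, as $Q$ ranges over the maximal dyadic cubes in $E_i$. The sets $U_i$ decrease, and $|U_i|\le3^n|E_i|$. Let $\delta_i$ be the regularized distance from $\R^n\setminus U_i$ \cite[Chapter~VI, Theorem~2]{St}, continued by $0$ outside $U_i$. Then $\delta_i^m\in W^{m,\infty}(\R^n)$ and $|D^m\delta_i^m|\le C\chi_{U_i}$. Also, $\delta_i^m\ge cT\chi_{E_i}$ on $Q_0$, by \eqref{layer}. Hence the function $v=c^{-1}\sum_i(\lambda_i-\lambda_{i-1})\delta_i^m$ satisfies
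\[
v\ge Tf\qquad\text{and}\qquad|D^mv|\le C\sum_i(\lambda_i-\lambda_{i-1})\chi_{U_i}.
\]
The last sum exceeds $\lambda$ on a set of measure at most $3^n|\{f>\lambda\}|$. The conclusion follows from \eqref{K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:trunc}]
Let $f$ be given by Theorem~\ref{T:maj}(i). For $Q\in\mathcal D$, put
\[
\sigma(Q)=\sum_{P\supseteq Q}\ell(P)^m\inf_Pf,\qquad\sigma^-(Q)=\sum_{P\supsetneq Q}\ell(P)^m\inf_Pf .
\]
Let $\mathcal G_k$ be the family of cubes such that $\sigma(Q)>2^{k-1}$ and $\sigma^-(Q)\le2^k$, and define
\[
f_k=\sup_{Q\in\mathcal G_k}\min\Big\{\inf_Qf,\ 2^k\ell(Q)^{-m}\Big\}\chi_Q .
\]
If $f$ is constant on the cubes of some generation, then so is $f_k$. Thus $f_k$ is a step function, and $f_k\le f$.

Suppose that $Tf(x)>2^k$. The cubes of $\mathcal G_k$ containing $x$ run from the largest one with $\sigma>2^{k-1}$ to the largest one with $\sigma>2^k$. The sum of $\ell(Q)^m\inf_Qf$ over them exceeds $2^{k-1}$. This is still true if each term is replaced by its minimum with $2^k$. Therefore
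\begin{equation}\label{lev}
Tf_k\ge2^{k-1}\quad\text{on $\{Tf>2^k\}$.}
\end{equation}

We next show that
\begin{equation}\label{sum6}
\sum_{k\in\Z}f_k\le6f .
\end{equation}
If $x\in Q\in\mathcal G_k$, then
\[
2^{k-1}<Tf(x)\le2^k+2\ell(Q)^mf(x).
\]
When $2^{k+1}\le Tf(x)$, this gives $\ell(Q)^{-m}\le4f(x)/Tf(x)$, and so $f_k(x)\le4\cdot2^kf(x)/Tf(x)$. These indices contribute at most $4f(x)$ to the sum. At most two other indices satisfy $2^{k-1}<Tf(x)$, and each of them contributes at most $f(x)$. Thus \eqref{sum6} holds.

Let $u_k$ be the function associated with $2f_k$ by Theorem~\ref{T:maj}(ii). By \eqref{lev}, $u_k\ge2^k$ wherever $|u|>2^k$. Young functions are superadditive, so that \eqref{sum6} yields
\[
\sum_k\int A(|D^mu_k|)\le\sum_k\int A(Cf_k)\le\int A(6Cf)\le\int A(C'|D^mu|).\qedhere
\]
\end{proof}

\section{Main results -- arbitrary measures}

In this section $\mu$ is any Borel probability measure on $\Ob$, and $\|\cdot\|_{X(0,1)}$ and $\|\cdot\|_{Y(0,1)}$ are any rearrangement-invariant function norms.

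\begin{theorem}{\rm\bf[Reduction principle]}\label{T:main}
Let $\psi_\mu$ be given by \eqref{psi}. The following assertions are equivalent.\\
{\rm(i)} The embedding $W^mX(\Omega)\to Y(\Ob,\mu)$ holds.\\
{\rm(ii)} There is a constant $C_1$ such that, for every nonnegative $f\in X(0,1)$,
\[
\bigg\|\int_{\psi_\mu(t)}^1\Big(\einf_{(\psi_\mu(t),s)}f\Big)\big(s-\psi_\mu(t)\big)^{-1+\frac mn}\,ds\bigg\|_{Y(0,1)}\le C_1\|f\|_{X(0,1)} .
\]
{\rm(iii)} There is a constant $C_2$ such that, for every nonnegative measurable $f$ on $Q_0$,
\begin{equation}\label{dy}
\|Tf\|_{Y(\Ob,\mu)}\le C_2\|f\|_X .
\end{equation}
The norm of the embedding and the best constants $C_1$ and $C_2$ are equivalent, up to factors depending only on $n$, $m$ and $\Omega$.
\end{theorem}

We write $\alpha=m/n$ and
\[
Hf(z)=\int_z^1\Big(\einf_{(z,s)}f\Big)(s-z)^{\alpha-1}\,ds\quad\text{for $z\in[0,\tfrac12)$.}
\]
The infimum is an upper semicontinuous function of $(z,s)$, so $Hf$ is a Borel function.

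\begin{remark}
Suppose that the upper Boyd index of $X$ is less than $1$, so that the uncentered maximal operator $M$ is bounded on $X(0,1)$. Then the infimum in (ii) may be replaced by $f(s)$. Indeed, the infimum does not exceed $f(s)$ for a.e.\ $s$. On the other hand, $H(Mf)(z)\ge c\int_0^1f$, and
\[
H(Mf)(z)\ge\int_z^1(s-z)^{\alpha-2}\int_z^sf(\tau)\,d\tau\,ds=\frac1{1-\alpha}\int_z^1f(s)\big[(s-z)^{\alpha-1}-(1-z)^{\alpha-1}\big]\,ds .
\]
Hence $\int_z^1f(s)(s-z)^{\alpha-1}ds\le CH(Mf)(z)$ for $z\in[0,\frac12)$.
\end{remark}

In the next form of the principle, the measure enters through the sets
\[
\mathcal C_\mu(t)=\big\{|D^mu|^*:\ u\in W^{m,\infty}(\Omega),\ \mu(\{u\ge1\})\ge t\big\},\qquad t\in(0,1].
\]
They play the role of Maz'ya's isocapacitary function, which is the infimum of $\int g^p$ over $g\in\mathcal C_\mu(t)$. We denote by $\bigoplus_jg_j$ the non-increasing function on $(0,\infty)$ whose distribution function is the sum of those of the $g_j$. Its norm in $X(0,1)$ is that of its restriction. Set $I_j=(2^{-j-1},2^{-j})$.

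\begin{theorem}{\rm\bf[Reduction principle: isocapacitary form]}\label{T:cap}
Embedding \eqref{emb} holds if and only if there is a constant $C_3$ such that
\begin{equation}\label{cap}
\bigg\|\sum_{j=0}^Nc_j\chi_{I_j}\bigg\|_{Y(0,1)}\le C_3\bigg\|\bigoplus_{j=0}^Nc_jg_j\bigg\|_{X(0,1)}
\end{equation}
for every $N\ge0$, all numbers $c_j\ge0$ and all functions $g_j\in\mathcal C_\mu(2^{-j})$.
\end{theorem}

\begin{theorem}{\rm\bf[Optimal range space]}\label{T:opt}
Embedding \eqref{emb} holds for some rearrangement-invariant space $Y$ if and only if $\chi_{Q_0}M_m\mu\in X'$. In this case there is a rearrangement-invariant function norm $\|\cdot\|_{X^m_\mu(0,1)}$ such that \eqref{emb} holds if and only if $X^m_\mu(0,1)\to Y(0,1)$. For nonnegative integrable $h$, its associate norm satisfies
\[
\|h\|_{(X^m_\mu)'(0,1)}\approx\sup\big\{\|\chi_{Q_0}M_m(g\mu)\|_{X'}:\ g\ge0,\ g^*_\mu\prec h\big\}.
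\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Theorem~\ref{T:maj}, inequality \eqref{dy} is equivalent to
\begin{equation}\label{reg}
\|u\|_{Y(\Ob,\mu)}\le C_2'\|u\|_{W^mX(\Omega)}\quad\text{for every $u\in W^{m,\infty}(\Omega)$},
\end{equation}
with equivalent best constants. In particular, (i) implies (iii).

\smallskip
\emph{(iii) implies (i).} Since $Y(0,1)\to L^1(0,1)$, Lemma~\ref{L:dual}(iii) shows that $w=\chi_{Q_0}M_m\mu$ belongs to $X'$. Let $u\in W^mX(\Omega)$ and $U=\mathcal Eu$. Let $U_\varepsilon$ be the mollifications of $U$, with $\varepsilon$ so small that they are supported in $Q_0$. Mollification decreases functions in the order $\prec$. Hence, by \eqref{ext} and \eqref{reg},
\[
\|U_\varepsilon\|_{Y(\Ob,\mu)}\le CC_2\|u\|_{W^mX(\Omega)} .
\]
Let $L>0$. From Lemma~\ref{L:MZ}, the bound $w\le L+(w-L)_+$ and the Hardy--Littlewood inequality, we obtain
\[
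\int|U_\varepsilon-U_\delta|\,d\mu\le CL\|\nabla^mU_\varepsilon-\nabla^mU_\delta\|_{L^1}+C\int_0^1|\nabla^mU|^*\,(w^*-L)_+\,dt .
\]
The last integral is finite for $L=0$, so it tends to $0$ as $L\to\infty$. Thus $U_\varepsilon$ converges in $L^1(\mu)$ as $\varepsilon\to0$. The limit depends linearly on $u$. By the Fatou property, its norm in $Y(\Ob,\mu)$ is at most $CC_2\|u\|_{W^mX(\Omega)}$. If $u\in C(\Ob)$, then $U$ is continuous and the limit equals $u$.

\smallskip
For the remaining implications, let $J^+(Q)$ be the interval with the same left endpoint as $J(Q)$ and twice its length. Then $J^+(Q)\subset[0,1)$, and $J^+(P)\subset J^+(Q)$ if $P\subset Q$. By \eqref{equi}, the left-hand side in (ii) equals $\|(Hf)\circ\zeta\|_{Y(\Ob,\mu)}$.

\smallskip
\emph{(ii) implies (iii).} Given a step function $f$, put $g=\sup_Q(\inf_Qf)\chi_{J^+(Q)}$. The set $\{g>\lambda\}$ is the union of the intervals $J^+(Q)$ over the maximal dyadic cubes $Q\subset\{f>\lambda\}$. Hence $|\{g>\lambda\}|\le|\{f>\lambda\}|$, and $\|g\|_X\le\|f\|_X$. If $x\in Q$ and $z=\zeta(x)$, then $(z,z+|Q|/2)\subset J^+(Q)$. Therefore
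\[
Hg(\zeta(x))\ge\sum_{Q\ni x}\inf_Qf\int_{2^{-n-1}|Q|}^{|Q|/2}\rho^{\alpha-1}\,d\rho=c\,Tf(x),
\]
and \eqref{dy} follows.

\smallskip
\emph{(iii) implies (ii).} Given a nonnegative $g\in X(0,1)$, put
\[
a_Q=\sup_{z\in J(Q)}\ \einf_{(z,\,z+2^{-n-1}|Q|)}g\qquad\text{and}\qquad f=\sup_Qa_Q\chi_Q .
\]
Let $x\in Q_0$ and $z=\zeta(x)$. In the integral defining $Hg(z)$, the range $2^{-n-1}|Q|<s-z\le|Q|/2$ contributes at most $Ca_Q\ell(Q)^m$, for each $Q\ni x$. The range $s-z>\frac12$ contributes at most $Ca_{Q_0}$. Hence $(Hg)\circ\zeta\le CTf$.

The set $\{f>\lambda\}$ is the union of the maximal cubes $Q_i$ with $a_{Q_i}>\lambda$. For each of them, $\{g>\lambda\}$ occupies at least the fraction $2^{-n-1}$ of $J^+(Q_i)$. The disjoint intervals $J(Q_i)$ thus lie in $\{M\chi_{\{g>\lambda\}}\ge2^{-n-1}\}$. The weak type inequality for $M$ gives $|\{f>\lambda\}|\le C|\{g>\lambda\}|$. By \eqref{K}, $\|f\|_X\le C\|g\|_X$, and (ii) follows.
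\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cap}]
Assume \eqref{emb}. Let $g_j=|D^mv_j|^*$, where $\mu(\{v_j\ge1\})\ge2^{-j}$. By Theorem~\ref{T:maj}(i), $|v_j|\le Tf_j$ on $\Ob$ for some step functions $f_j\prec Cg_j$. Let $f=\max_jc_jf_j$. Then
\[
\int(f-\lambda)_+\le\sum_j\int(c_jf_j-\lambda)_+\le\sum_j\int(Cc_jg_j-\lambda)_+\quad\text{for $\lambda\ge0$,}
\]
that is, $f\prec C\bigoplus_jc_jg_j$. Moreover, $Tf\ge c_j$ on a set of $\mu$-measure at least $2^{-j}$. Thus $(Tf)^*_\mu\ge\sum_jc_j\chi_{I_j}$, and \eqref{dy} implies \eqref{cap}.

Conversely, assume \eqref{cap}. It suffices to prove \eqref{reg}. Let $u\in W^{m,\infty}(\Omega)$, and let $u_k$ be given by Theorem~\ref{T:trunc}. For each $k$ such that $\mu(\{|u|>2^k\})>0$, let $j(k)\ge0$ be the integer with
\[
2^{-j(k)}\le\mu(\{|u|>2^k\})<2^{1-j(k)} .
\]
If $j$ is a value of $j(\cdot)$, let $k$ be the largest integer with $j(k)=j$; it exists because $u$ is bounded. Put $c_j=2^k$ and $g_j=2^{-k}|D^mu_k|^*$, so that $g_j\in\mathcal C_\mu(2^{-j})$. For all other $j$, put $c_j=0$. Theorem~\ref{T:trunc} gives $\bigoplus_{j\le N}c_jg_j\prec C|D^mu|$ for every $N$. By \eqref{cap} and the Fatou property, the function $G=\sum_jc_j\chi_{I_j}$ satisfies
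\[
\|G\|_{Y(0,1)}\le CC_3\|u\|_{W^mX(\Omega)} .
\]
Given $\lambda>0$, choose $k$ with $\lambda<2^k\le2\lambda$. If $\mu(\{|u|>2\lambda\})>0$, then $j(k)$ is defined and $c_{j(k)}>\lambda$. Hence
\[
\mu(\{|u|>2\lambda\})\le2^{1-j(k)}=4|I_{j(k)}|\le4|\{G>\lambda\}| .
\]
By \eqref{K}, $\|u\|_{Y(\Ob,\mu)}\le8\|G\|_{Y(0,1)}$, and \eqref{reg} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:opt}]
Every rearrangement-invariant space on $(0,1)$ embeds into $L^1(0,1)$. So the first assertion follows from Theorem~\ref{T:main} and Lemma~\ref{L:dual}(iii). Assume that $\chi_{Q_0}M_m\mu\in X'$, and set
\[
\|h\|_{Z(0,1)}=\sup_f\int_0^1(Tf)^*_\mu\,h^*\,dt,
\]
where $f$ ranges over the step functions with $\|f\|_X\le1$. This functional is monotone and subadditive, and it has the Fatou property. It is finite on constants, by our assumption. The choice of a constant $f$ shows that it dominates a multiple of the $L^1$ norm. Hence it is a rearrangement-invariant function norm. Inequality \eqref{dy} says that $Y'(0,1)\to Z(0,1)$, or equivalently that $Z'(0,1)\to Y(0,1)$. We may therefore take $X^m_\mu=Z'$.

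If $f$ is a step function, then $Tf$ takes finitely many values, and
\[
\int_0^1(Tf)^*_\mu\,h^*\,dt=\max\Big\{\int g\,Tf\,d\mu:\ g\ge0,\ g^*_\mu\prec h\Big\}.
\]
Indeed, the Hardy--Littlewood inequality and Hardy's lemma give one inequality. Equality holds if, on each level set of $Tf$, the function $g$ equals the mean of $h^*$ over the corresponding level interval of $(Tf)^*_\mu$. It remains to exchange the two suprema and to apply Lemma~\ref{L:dual}(iii) with $\nu=g\mu$.
\end{proof}

\section{Optimal embeddings for Lorentz--Sobolev spaces}

In this section constants may also depend on the exponents and on $\mu$. We use the equivalence
\begin{equation}\label{lor}
\|f\|_{L^{p,q}}\approx\big\|\big(2^k|\{f>2^k\}|^{1/p}\big)_{k\in\Z}\big\|_{\ell^q}\quad\text{for $f\ge0$.}
\end{equation}
Part (i) of the next theorem is known \cite{AH,Ma,KK}, and is included for comparison.

\begin{theorem}{\rm\bf[The domain $W^mL^{p,1}$ and arbitrary measures]}\label{T:p1}
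Let $1\le p\le\frac nm$ and $1\le r<\infty$. The embedding $W^mL^{p,1}(\Omega)\to L^r(\Ob,\mu)$ holds if and only if one of the following conditions is satisfied:\\
{\rm(i)} $r\ge p$, and \eqref{frost} holds with $d=r(\frac np-m)$;\\
{\rm(ii)} $r<p$, and $M_{mr}\mu\in L^{\frac p{p-r},\infty}(Q_0)$.
\end{theorem}

We turn to self-similar measures \cite{Hu}. Let $\Phi_1,\dots,\Phi_N$ be similarities of $\R^n$ with ratios $\gamma_i\in(0,1)$. We assume the open set condition: for some nonempty bounded open set $O$, the sets $\Phi_i(O)$ are disjoint and contained in $O$. The attractor $K$ then lies in $\overline O$, and we assume that $K\subset\Ob$. Let $\pi_i>0$ satisfy $\sum_i\pi_i=1$, and let $\mu$ be the probability measure such that $\mu=\sum_i\pi_i\,\mu\circ\Phi_i^{-1}$. Put
\[
d=\min_i\frac{\log\pi_i}{\log\gamma_i},\qquad d_1=\frac{\sum_i\pi_i\log\pi_i}{\sum_i\pi_i\log\gamma_i}.
\]
These are the largest exponent in \eqref{frost} and the dimension of $\mu$, although we shall not use this fact. Suppose that
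\begin{equation}\label{range}
d<n-mp<d_1,
\end{equation}
and set $\theta_i=\pi_i\gamma_i^{mp-n}$. The function $\kappa\mapsto\sum_i\pi_i\theta_i^\kappa$ is convex and equals $1$ at $\kappa=0$. By \eqref{range}, its derivative at $0$ is negative, and it tends to infinity as $\kappa\to\infty$. Hence there is a unique $r\in(0,p)$ such that
\begin{equation}\label{crit}
\sum_i\pi_i\,\theta_i^{\frac r{p-r}}=1 .
\end{equation}
If $d<\min\{d_1,n-m\}$, then $r\to\frac{n-d}m>1$ as $p\uparrow\frac{n-d}m$. The next theorem therefore applies to a whole interval of exponents $p$.

\begin{theorem}{\rm\bf[Critical embeddings for self-similar measures]}\label{T:ss}
Assume \eqref{range}, and suppose that the number $r$ defined by \eqref{crit} exceeds $1$. Let $q,s\in[1,\infty]$. Then
\[
W^mL^{p,q}(\Omega)\to L^{r,s}(\Ob,\mu)
\]
if and only if $q\le p$ and $s\ge\max\{q,r\}$.
\end{theorem}

In particular, no exponent larger than $r$ is admissible in the target. If $q>p$, not even the weak type inequality holds at the exponent $r$.

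\begin{proof}[Proof of Theorem~\ref{T:p1}]
By \eqref{layer} and Minkowski's inequality, it suffices to test \eqref{dy} on characteristic functions. Thus the embedding is equivalent to the validity of
\begin{equation}\label{pack}
\sum_i\ell(Q_i)^{mr}\mu(Q_i)\le C\Big(\sum_i|Q_i|\Big)^{r/p}
\end{equation}
for all families of disjoint dyadic cubes. If $r\ge p$, then \eqref{pack} follows from its special case for one cube, which is (i).

Let $r<p$. The left-hand side of \eqref{pack} is at most $C\int_{\bigcup_iQ_i}M_{mr}\mu$, so (ii) implies \eqref{pack}. Conversely, apply \eqref{pack} to the maximal dyadic cubes with $\ell(Q)^{mr}\mu(Q)>\lambda|Q|$. This gives $\sum_i|Q_i|\le C\lambda^{-p/(p-r)}$. By \eqref{Md}, the cubes $3Q_i$ cover $Q_0\cap\{M_{mr}\mu>C\lambda\}$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ss}]
By Theorem~\ref{T:main}, we have to decide \eqref{dy} for $X=L^{p,q}$ and $Y=L^{r,s}$. Put
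\[
\Lambda_i=\theta_i^{\frac1{p-r}},\qquad a_i=\Lambda_i\gamma_i^{-m},\qquad\tp_i=\pi_i\Lambda_i^r .
\]
Extend $\gamma$, $\pi$, $\tp$, $\Lambda$ and $a$ multiplicatively to the finite words $w$ in the letters $1,\dots,N$, including the empty word. Let $\Phi_w$ be the corresponding composition of similarities. Then
\begin{equation}\label{id}
\tp_w=\Lambda_w^r\pi_w=a_w^p\gamma_w^n,\qquad\Lambda_w=a_w\gamma_w^m\le a_w .
\end{equation}
By \eqref{crit}, $\tp$ is a probability vector, and it differs from $\pi$. Let $\PP$ and $\widetilde\PP$ be the Bernoulli measures with weights $\pi$ and $\tp$ on infinite words. Let $[w]$ be the cylinder determined by $w$, and let $\Pi$ be the coding map. Thus $\Pi([w])=\Phi_w(K)$, and $\mu$ is the image of $\PP$ under $\Pi$.

We write $v\preceq w$ if $v$ is a prefix of $w$. The \emph{mass} of a family of words is the sum of the numbers $\tp_w$ over it. An antichain has mass at most $1$.

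\smallskip
\emph{Step 1: counting estimates.} Since $\sum_i(\pi_i\tp_i)^{1/2}<1$, the sum of $(\pi_w\tp_w)^{1/2}$ over all words is finite. By \eqref{id}, for every $\lambda>0$,
\begin{equation}\label{c1}
\sum_{\Lambda_w\le\lambda}\tp_w\le C\lambda^{r/2},\qquad\sum_{\Lambda_w\ge\lambda}\pi_w\le C\lambda^{-r/2}.
\end{equation}
Next, for every $b>0$,
\begin{equation}\label{c2}
\sum_{b<a_w\le2b}\tp_w\le C .
\end{equation}
To see this, write $w=vv'$, where $v$ is the shortest prefix with $b<a_v\le2b$. These prefixes form an antichain, and $\Lambda_{v'}\le a_{v'}<2$. So \eqref{c1} applies to the sum over $v'$.

For $l\ge0$, let $\mathcal S_l$ be the family of words $w$ such that
\[
2^l\Lambda_w\le\max_{v\preceq w}\Lambda_v<2^{l+1}\Lambda_w .
\]
Each $w\in\mathcal S_l$ can be written as $vv'$ with $\Lambda_{v'}\le2^{-l}$. We sum over $v$ by \eqref{c2}, and then over $v'$ by \eqref{c1}, to obtain
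\begin{equation}\label{c3}
\sum_{w\in\mathcal S_l,\ b<a_w\le2b}\tp_w\le C2^{-lr/2}.
\end{equation}
Finally, if $w$ and $wv'$ both belong to $\mathcal S_l$, then $\Lambda_{v'}>\frac12$. By \eqref{c1}, the sum of $\pi_v$ over the words $v\in\mathcal S_l$ extending a given $w\in\mathcal S_l$ is at most $C\pi_w$. The dual form of the dyadic Carleson embedding theorem then gives, for $1<q<\infty$ and $b_w\ge0$,
\begin{equation}\label{c4}
\bigg\|\sum_{w\in\mathcal S_l}b_w\chi_{[w]}\bigg\|_{L^q(\PP)}^q\le C\sum_{w\in\mathcal S_l}b_w^q\pi_w ,
\end{equation}
with $C$ independent of $l$.

\smallskip
\emph{Step 2: sufficiency.} Lorentz spaces increase with the second index. We may thus assume that $r\le q=s\le p$.

Let $f$ be a step function, and put $E_k=\{f>2^k\}$ and $x_k=2^k|E_k|^{1/p}$. Let $E_k'$ be the union of the closures of the cubes $(1+2\operatorname{diam}O)Q$, over the maximal dyadic cubes $Q\subset E_k$. Let $\mathcal W_k$ be the antichain of minimal words such that $\Phi_w(O)\subset E_k'$. By the open set condition,
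\begin{equation}\label{vol}
\sum_{w\in\mathcal W_k}\gamma_w^n\le C|E_k| .
\end{equation}
Suppose that $\Pi(\omega)$ lies in a maximal cube $Q\subset E_k$. The shortest prefix $w$ of $\omega$ with $\gamma_w\le\ell(Q)$ satisfies $\Phi_w(O)\subset E_k'$ and $\gamma_w\ge c\,\ell(Q)$. Hence, by \eqref{layer},
\[
(Tf)\circ\Pi\le C\sum_k\sum_{w\in\mathcal W_k}2^k\gamma_w^m\chi_{[w]} .
\]
Let $\mathcal V_k$ consist of the words $w$ for which $k$ is the largest index with $w\in\mathcal W_k$. Put $y_w=2^k/a_w$ for $w\in\mathcal V_k$, and $y_w=0$ if $w$ belongs to no $\mathcal V_k$. By \eqref{id} and \eqref{vol},
\begin{equation}\label{yk}
(Tf)\circ\Pi\le CG,\quad\text{where}\quad G=\sum_wy_w\Lambda_w\chi_{[w]},\qquad\text{and}\qquad\sum_{w\in\mathcal V_k}y_w^p\tp_w\le Cx_k^p .
\end{equation}

Let $L(\omega)$ be the supremum of $\Lambda_w$ over the prefixes $w$ of $\omega$. A summation over the minimal words with $\Lambda_w>\lambda$ shows that $\PP(L>\lambda)\le\lambda^{-r}$. Since $q\ge r$, it follows that
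\[
\int_FL^{r-q}\,d\PP\ge\int_0^{\PP(F)}t^{\frac qr-1}\,dt
\]
for every measurable set $F$. On applying this to the level sets of $G^q$, we get $\|G\|_{L^{r,q}(\PP)}\le\|GL^{r/q-1}\|_{L^q(\PP)}$. If $w\in\mathcal S_l$, then $L\ge2^l\Lambda_w$ on $[w]$. Therefore, by \eqref{c4} with $b_w=y_w\Lambda_w^{r/q}$,
\begin{equation}\label{G}
\|G\|_{L^{r,q}(\PP)}\le C\sum_{l\ge0}2^{-l(1-\frac rq)}\bigg(\sum_{w\in\mathcal S_l}y_w^q\tp_w\bigg)^{1/q}.
\end{equation}

We claim that
\begin{equation}\label{gain}
\sum_{w\in\mathcal S_l\cap\mathcal V_k}y_w^q\tp_w\le C\,2^{-\frac{lr}2(1-\frac qp)}x_k^q .
\end{equation}
For $q=p$ this is contained in \eqref{yk}. Let $q<p$. By \eqref{c3} and \eqref{yk}, the words of $\mathcal S_l\cap\mathcal V_k$ with $2^j\le y_w<2^{j+1}$ have mass at most $C\min\{2^{-lr/2},\,x_k^p2^{-jp}\}$. We multiply by $2^{jq}$ and sum the two resulting geometric series in $j\in\Z$. This gives \eqref{gain}.

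Since $r<p$, the numbers $1-\frac rq$ and $1-\frac qp$ do not both vanish. Hence \eqref{yk}--\eqref{gain} and \eqref{lor} yield
\[
\|Tf\|_{L^{r,q}(\Ob,\mu)}\le C\|(x_k)\|_{\ell^q}\le C\|f\|_{L^{p,q}} .
\]

\smallskip
\emph{Step 3: two stopping times.} Under $\widetilde\PP$, the sequences $\log\Lambda_w$ and $\log a_w$, taken along the prefixes of a word, are random walks with bounded steps. The first has drift $\frac1r\sum_i\tp_i\log(\tp_i/\pi_i)>0$, and the second has a larger drift. For $j,k\ge0$, let $\mathcal P_k$ be the antichain of minimal words with $a_w>2^k$, and let $\mathcal L_j$ be that of minimal words with $\Lambda_w>2^j$. Both have mass $1$. Moreover, $a_w\approx2^k$ on $\mathcal P_k$, and $\Lambda_w\approx2^j$ on $\mathcal L_j$. We claim that the numbers
\[
\eta_k=\sup_{\lambda>0}\ \sum_{w\in\mathcal P_k,\ \lambda<\Lambda_w\le2\lambda}\tp_w,\qquad
\eta_j'=\sup_{\lambda>0}\ \sum_{w\in\mathcal L_j,\ \lambda<a_w\le2\lambda}\tp_w
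\]
tend to $0$ as $k\to\infty$ and $j\to\infty$, respectively.

Choose $\beta\in(0,1)$ so that the walk
\[
\xi_w=\log\Lambda_w-\beta\log a_w=(1-\beta)\log\Lambda_w+\beta m\log\gamma_w
\]
has no drift. Its steps do not all vanish. Otherwise every $\Lambda_i$ would exceed $1$, contrary to $\sum_i\pi_i\Lambda_i^r=1$. By the law of large numbers, the length of the prefix in $\mathcal P_k$, divided by $k$, tends $\widetilde\PP$-a.s.\ to a positive constant. Anscombe's theorem \cite[Theorem~1.3.1]{Gut} states that the central limit theorem persists along random indices with this property. Thus $\xi_w/\sqrt k$, evaluated at that prefix, converges in law to a nondegenerate Gaussian variable. The condition in the definition of $\eta_k$ confines $\xi_w$ to an interval of bounded length, so $\eta_k\to0$. The same argument applies to $\eta_j'$.

\smallskip
\emph{Step 4: necessity.} Let $B_w$ be the union of the dyadic cubes with side in $(\gamma_w/2,\gamma_w]$ that meet $\Phi_w(K)$. Then $B_w\subset B_v$ if $v\preceq w$, and $|B_w|\le C\gamma_w^n=C\tp_wa_w^{-p}$. Furthermore,
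\begin{equation}\label{low}
f\ge ca_w\ \text{ on $B_w$}\quad\text{implies}\quad(Tf)\circ\Pi\ge c'\Lambda_w\ \text{ on $[w]$.}
\end{equation}
Put $F_k=\bigcup_{w\in\mathcal P_k}B_w$. These sets decrease, and $|F_k|\le C2^{-kp}$. Assume that \eqref{dy} holds. We test it on three families of functions.

(a) Let $f=2^k\chi_{F_k}$, so that $\|f\|_{L^{p,q}}\le C$. Let $t_j$ be the mass of the words $w\in\mathcal P_k$ with $2^j<\Lambda_w\le2^{j+1}$. Then $\sum_jt_j=1$ and $t_j\le\eta_k$. By \eqref{id} and \eqref{low}, $\mu(\{Tf\ge c2^j\})\ge c2^{-jr}t_j$. If $s<r$, it follows that
\[
\|Tf\|_{L^{r,s}(\Ob,\mu)}^s\ge c\sum_jt_j^{s/r}\ge c\,\eta_k^{s/r-1}\to\infty .
\]
Therefore $s\ge r$.

(b) Let $f=\sup_{w\in\mathcal L_j}a_w\chi_{B_w}$. By \eqref{id} and \eqref{low}, $\mu(\{Tf\ge c2^j\})\ge c2^{-jr}$. Hence $\|Tf\|_{L^{r,s}(\Ob,\mu)}\ge c$. Let $t_k'$ be the mass of the words $w\in\mathcal L_j$ with $2^k<a_w\le2^{k+1}$. The numbers $e_k=2^{kp}|\{f>2^k\}|$ satisfy $e_k\le C\sum_{i\ge k}2^{(k-i)p}t_i'$. Thus $\sum_ke_k\le C$ and $\sup_ke_k\le C\eta_j'$. If $q>p$, then \eqref{lor} gives
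\[
\|f\|_{L^{p,q}}\le C(\eta_j')^{\frac1p-\frac1q}\to0 .
\]
Therefore $q\le p$.

(c) For a large integer $R$, let $f=\max_{0\le k\le R}2^k\chi_{F_k}$. Then $\|f\|_{L^{p,q}}\le CR^{1/q}$. Let $w\in\mathcal L_j$ satisfy $a_w\le2^R$, and choose $k$ with $2^k<a_w\le2^{k+1}$. Then $0\le k<R$, and $w$ has a prefix in $\mathcal P_k$. Hence $f\ge a_w/2$ on $B_w$.

By Wald's identity, the $\widetilde\PP$-mean length of the prefix in $\mathcal L_j$ is at most $Cj$ for $j\ge1$. By Markov's inequality, there is then a constant $C_0$ such that the words $w\in\mathcal L_j$ with $a_w\le2^{C_0j}$ have mass at least $\frac12$. From \eqref{id} and \eqref{low} we infer that $\mu(\{Tf\ge c2^j\})\ge c2^{-jr}$ for $1\le j\le R/C_0$. Consequently $\|Tf\|_{L^{r,s}(\Ob,\mu)}\ge cR^{1/s}$. Letting $R\to\infty$ shows that $s\ge q$, and completes the proof.
\end{proof}

\end{document}
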